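\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Many completely invariant Fatou components]{UNIFORMLY QUASIREGULAR MAPS OF FIXED DILATATION WITH ARBITRARILY MANY COMPLETELY INVARIANT FATOU COMPONENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational map has at most two completely invariant Fatou components. We show that in dimension three there is no such bound, even in terms of the dilatation. There is an absolute constant $K$ such that, for every $k\geq 2$, some hyperbolic uniformly $K$-quasiregular map of $\Sp^3$ has exactly $k$ Fatou components, all of them completely invariant. For $k\geq 3$ they are Lakes of Wada. With the same $K$, the components can be made to contain prescribed compact sets and to be permuted in a prescribed way.
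\end{abstract}

\subjclass[2020]{Primary 30C65; Secondary 37F31, 57M12}
\keywords{Uniformly quasiregular maps, Fatou components, Lakes of Wada}
\maketitle

\section{Introduction}

Counting the components of the Fatou set is one of the oldest topics in iteration theory. A rational map of degree at least two has at most two completely invariant Fatou components, and so its Fatou set has $0$, $1$, $2$ or infinitely many components \cite[\S 5.6]{Be}. We study what remains of this restriction in space.

A continuous map $f$ of $\Sp^n=\R^n\cup\{\infty\}$ is \emph{$K$-quasiregular} if, in conformal charts, it belongs to $W^{1,n}_{\rm loc}$ and $\|Df\|^n\leq K\det Df$ almost everywhere. It is \emph{uniformly $K$-quasiregular} if it is neither constant nor injective and all its iterates are $K$-quasiregular. The Fatou set and the Julia set $J(f)$ are then defined by normality. The \emph{branch values} of $f$ are the images of the points where $f$ is not locally injective. As in \cite{FV}, $f$ is \emph{hyperbolic} if the closure of their forward orbit misses $J(f)$. A set $U$ is \emph{completely invariant} if $f^{-1}(U)=U$.

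The first examples with $n\geq3$, due to Iwaniec and Martin \cite{IM}, have a connected Fatou set. Mayer's Latt\`es maps and power maps \cite{Ma} have no Fatou component and two Fatou components respectively. Examples with infinitely many components were given recently by Martin and Peltonen \cite{MP} and by Fletcher and Martin \cite{FM}; see the introduction of \cite{FM} for a list of the earlier ones. Three completely invariant components would have a common boundary, that is, they would be \emph{Lakes of Wada}. After Mart\'i-Pete, Rempe and Waterman found such lakes for transcendental entire functions \cite{MRW}, Pankka and Wu asked whether they occur for uniformly quasiregular maps of $\R^n$ \cite{PW2}.

When a planar theorem involves the number two, its quasiregular version usually involves a constant $q(n,K)$ instead. This is so for Picard's theorem \cite{Ri1,Ri2}, for Montel's theorem \cite{Mi}, and hence for the size of a finite completely invariant set. We are thus led to three questions. (1) Can the Fatou set of a uniformly quasiregular map of the sphere have a finite number $k\geq 3$ of components? (2) Is the number of completely invariant components at least bounded in terms of $n$ and $K$? (3) Does a bound on $K$ restrict their shapes? We answer all three for $n=3$. The main point is the negative answer to (2).

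\begin{thm}\label{main}
There is an absolute constant $K$ with the following property. For every $k\geq2$ there is a hyperbolic uniformly $K$-quasiregular map $f:\Sp^3\to\Sp^3$ whose Fatou set has exactly $k$ components. Each of them is a completely invariant attracting basin with boundary $J(f)$.
\end{thm}

This is a special case of the next statement.

\begin{thm}\label{general}
There is an absolute constant $K$ with the following property. Let $E_1,\dots,E_k\subset\Sp^3$, $k\geq2$, be pairwise disjoint compact sets whose union has nonempty connected complement, and let $\tau$ be a permutation of $\{1,\dots,k\}$. Then there is a hyperbolic uniformly $K$-quasiregular map $f:\Sp^3\to\Sp^3$ whose Fatou set has exactly $k$ components $U_1,\dots,U_k$, and
\[
E_j\subset U_j,\qquad f^{-1}(U_{\tau(j)})=U_j,\qquad \partial U_j=J(f)\qquad(1\leq j\leq k).
\]
Each $U_j$ is the basin of an attracting fixed point of $f^q$, where $q$ is the order of $\tau$.
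\end{thm}

For instance, the $E_j$ may be solid tori which are knotted and linked in any way. Fisher, Hill, Lazebnik and Thompson approximated planar open sets with a common boundary by attracting basins of rational maps \cite{FHLT}. In the plane at most two of the basins can be connected. In space all of them can.

\begin{cor}\label{shapes}
Let $X\subset \Sp^3$ be a continuum whose complement consists of $k\geq2$ domains, each with boundary $X$. Then $X$ is a Hausdorff limit of Julia sets of maps as in Theorem \ref{main}, with the same $k$ and $K$.
\end{cor}

The proof has two parts. We first construct a quasiregular map of absolute dilatation which sends the regions cut out by a thin wall into assigned traps. Its branch values lie in the traps and do not depend on the wall. Confining the critical values to traps in this way is the mechanism behind the Cantor circle Julia sets of \cite{Mc,QYY}. In space we can also make every trap link all the branch values, and this makes its preimage connected. The tools for this part go back to Alexander \cite{Al}, Montesinos \cite{Mon} and Rickman \cite{Ri1}. The closest earlier result is the cobordism theorem of Pankka and Wu \cite{PW1}, where the dilatation depends on the regions. In the second part we conjugate the map so that distortion is removed at each scale before it can accumulate, in the spirit of Nash's iteration \cite{Na}.

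Our maps have poles, so they do not give the self-maps of $\R^n$ asked for in \cite{PW2}. The proof uses three-dimensional topology, and we make no claim for $n\geq4$.

In \S\ref{sec-model} we construct the model map. In \S\ref{sec-conj} we construct the conjugacy. Theorem \ref{general} and Corollary \ref{shapes} are proved in \S\ref{sec-wada}. The lemma which makes the dilatation absolute is proved last, in \S\ref{sec-key}.

\medskip
\noindent\emph{Notation.} For an invertible matrix $A$ put $H(A)=\|A\|\,\|A^{-1}\|$. Let $B(y,r)$ be the open Euclidean ball and $\Delta=[-1,1]^3$. For a cube $Q$, the concentric cube $\lambda Q$ has $\lambda$ times its side. A \emph{homothety} is a map $x\mapsto\lambda x+v$ with $\lambda>0$. A \emph{graph} is a finite union of segments, and PL means piecewise linear. We use the basic theory of quasiregular maps \cite{Ri2} freely. In particular, nonconstant ones are open and discrete, uniform limits of $K$-quasiregular maps are $K$-quasiregular, and $K$-quasiregular maps omitting a fixed open set form a normal family.

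\section{Location of the branch values and the model map}\label{sec-model}

A PL map between oriented manifolds of the same dimension is \emph{positive} if it is injective and sense-preserving on each top simplex of some triangulation. A positive map of closed surfaces is a branched covering. In dimension three, a continuous map glued from finitely many sense-preserving quasiconformal homeomorphisms of cells is quasiregular, and it is locally injective off the $1$-skeleton.

Absolute constants will come from a finiteness principle. We work with complexes whose cells have size comparable to $1$. A complex, or a map on it, has \emph{bounded type} if its restrictions to the stars of the cells belong, up to translation of the domain, to a finite list which is independent of all the data. For the maps called $\iota$ and $c$ below, and for the maps on prisms in \S\ref{sec-key}, we also allow translations of the target. In a local construction we always make the same choice for the same member of the list, and overlapping constructions are done in a bounded number of rounds. Bounded type is then preserved, and it implies an absolute bound on the dilatation.

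Let $S$ be a closed oriented surface and $a:S\to\partial\Delta$ a positive map of bounded type. The derivative of $(x,t)\mapsto e^ta(x)$ is $e^t$ times a matrix in a fixed compact subset of $GL^+(3,\R)$. Hence there is $\kappa>0$, depending only on the list for $a$, such that
\begin{equation}\label{cone}
(x,t)\mapsto c(x,t)+e^ta(x)
\end{equation}
is quasiregular with absolute dilatation wherever $c$ is locally Lipschitz and $\|Dc\|\leq\kappa e^t$.

We start with three elementary lemmas. The first is a form of Alexander's construction \cite{Al}.

\begin{lema}\label{flip}
Let $M$ be a compact oriented triangulated $3$-manifold, and let $\varphi:M\to\R^3$ be affine and injective on each simplex. There is a quasiregular map $M\to\Sp^3$ which agrees with $\varphi$ on the $2$-skeleton and is a homeomorphism on each simplex. Its dilatation depends only on a bound for the distortion of the simplices and of their images.
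\end{lema}

\begin{proof}
Keep $\varphi$ on the simplices where it preserves orientation. Call the other simplices \emph{reversed}. For a regular simplex, fix a sense-reversing quasiconformal map onto the closure of its complement in $\Sp^3$ which fixes the boundary pointwise and is PL away from its pole. Transfer this map affinely to each reversed simplex $\sigma$, and follow it by the affine extension of $\varphi|_\sigma$.
\end{proof}

We apply the lemma when $M$ is a cell complex of bounded type and $\varphi$ is given only on the triangulated boundary. Subdivide the cells not contained in $\partial M$ by coning from interior points, in order of increasing dimension. Call the vertices off $\partial M$ \emph{free}. Every simplex is then spanned by free vertices and a possibly empty boundary simplex. Color the free vertices with a bounded number of colors so that neighbors have different colors, and send the vertices of color $i$ to a point $u_i$. Only finitely many configurations occur, so one generic choice of the $u_i$ makes $\varphi$ injective on all simplices.

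\begin{lema}\label{odd}
A closed oriented triangulated surface $S$ of bounded type has a positive map $a:S\to\partial\Delta$ of bounded type whose local degrees are all $1$ or $3$.
\end{lema}

\begin{proof}
Regard $\partial\Delta$ as the double of a triangle with vertices $0,1,2$. Send the barycenter of each $i$-simplex of $S$ to the vertex $i$, and each barycentric triangle onto the face determined by the orientation. This gives a positive map $a_0$. By the Riemann--Hurwitz formula, each component of $S$ has an even number of vertices of even local degree. Join them in pairs by edge paths, and keep the edges which are used an odd number of times. Slit $S$ along each of these edges, and sew in crosswise a copy of $\partial\Delta$ slit along the image edge. This replaces the edge by a disk and raises the local degree at both ends by one. The new surface is identified with $S$ by local homeomorphisms, and all local degrees are now odd and bounded. Finally, near a point of degree $2p+1\geq5$, replace $z^{2p+1}$ by a PL model of a polynomial with $p$ double critical points.
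\end{proof}

The next lemma cuts a branch arc of degree three into two disjoint pieces. It is a version of Montesinos' move \cite{Mon}; for linked branch curves of quasiregular maps see also \cite{HR}.

\begin{lema}\label{clasp}
Let $w:D\to D$ be a PL model of $z^3$ on a closed disk, and let $I=[0,1]$. There is a positive branched covering of $D\times I$ onto itself which agrees with $w\times\id$ on the boundary and whose branch values lie in two disjoint graphs. One graph meets the boundary only at $(0,0)$, and the other only at $(0,1)$.
\end{lema}

\begin{proof}
Let $p:D\to D$ be a positive threefold branched covering with two distinct simple branch values and with $p=w$ on $\partial D$. Use $w\times\id$ on the boundary and $p$ on the levels $1/3$ and $2/3$. Extend over the lower and upper thirds by coning. In each of them the branch values form a tripod.

On the middle third $M$ consider $p\times\id$, and let $h:\partial M\to\partial M$ be its boundary map. Number the branch values of $h$ so that $1,2$ lie on the bottom, $3$ lies above $2$, and $4$ lies above $1$. For a standard system of loops the monodromy is $(s,s',s',s)$, where $s\neq s'$ are transpositions of three letters. The cube of the half twist exchanging $1,2$ preserves this tuple, and so does the half twist exchanging $2,3$. Let $\beta$ be the first of these homeomorphisms followed by the second. It has a lift $\tilde\beta$ with $h\tilde\beta=\beta h$, and it takes the pairs $\{2,3\},\{1,4\}$ to $\{1,2\},\{3,4\}$. Extend $\beta$ and $\tilde\beta$ to $M$ by coning, and use $\beta\circ(p\times\id)\circ\tilde\beta^{-1}$ on $M$. This map equals $h$ on $\partial M$. Its branch values are two disjoint arcs, one joining $1$ to $2$ and the other joining $3$ to $4$.
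\end{proof}

The key lemma passes from a given map of a surface to a map of the form $e^tb(x)$ \emph{without creating poles}. For the plane in place of $S$, a transition of this kind was constructed by Nicks and Sixsmith \cite{NS}.

\begin{lema}\label{key}
Let $S$ be as in Lemma \ref{odd}. Let $\iota:S\to\R^3$ be of bounded type, affine and injective on each triangle, and put $\mu=1+\max|\iota|$. There are a positive map $b:S\to\partial\Delta$ of bounded type, a number $t_1>0$, and a locally Lipschitz quasiregular map $F:S\times[0,\infty)\to\R^3$ of absolute dilatation such that
\[
F(x,0)=\iota(x),\qquad F(x,t)=e^tb(x)\quad\text{for }t\geq t_1.
\]
Moreover $e^{t_1}\leq C\mu$, and $|F|\leq C\mu$ on $S\times[0,t_1]$, where $C$ is absolute.
\end{lema}

We postpone the proof to \S\ref{sec-key} and construct the model map. In the following statement it is essential that $Z$ is chosen before $Y$ and $O$.

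\begin{thm}\label{model}
There is an absolute constant $K_0$, and for each $k\geq 2$ there are pairwise disjoint sets $Z_1,\dots,Z_k\subset\R^3$, each the union of a closed cube $D_j$ and a graph, such that the following holds with $Z=\bigcup_j Z_j$.

Let $Q$ be a cube centered at $0$. Let $Y\subset\Int 2Q$ be a continuum such that the unbounded component of $\R^3\setminus Y$ misses $\frac12Q$, and let $O\subset 2Q$ be an open neighborhood of $Y$. Give each component $W$ of $\Sp^3\setminus Y$ a label $\ell(W)\in\{1,\dots,k\}$. Then there is a non-injective $K_0$-quasiregular map $g:\Sp^3\to\Sp^3$ such that

$(1)$ $g(W\setminus O)\subset D_{\ell(W)}$, and if $\infty\notin W$ then $g$ is a homothety of ratio less than $1/2$ near each point of $W\setminus O$;

$(2)$ all branch values of $g$ lie in $Z$;

$(3)$ $g^{-1}(\Sp^3\setminus Z)$ is connected.
\end{thm}

\begin{proof}
\emph{Step 1: the wall.} Take the standard triangulation of a fine dyadic grid based on $Q$, of mesh $\eta$. Let $\chi$ be affine on each simplex, equal to $1$ at the vertices of the simplices which meet $Y$, and equal to $0$ at all other vertices and at $\infty$. Fix $\eta$ so small that the support of $\chi$ lies in $O$. The set $N=\{\chi\geq2/3\}$ is a $3$-manifold, and it is connected because $Y$ is. We call the components of $\{\chi\leq1/3\}$ \emph{cavities}. Each lies in one component $W$ and inherits its label.

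Put $S=\{\chi=1/3\}$. A simplex on which $\chi$ is not constant is the join of its faces $\{\chi=0\}$ and $\{\chi=1\}$. The join coordinates identify $\{1/3\leq\chi\leq2/3\}$ with the product of $S$ and an interval. Triangulate $S\cong\partial N$ and $N$ compatibly, using finitely many shapes. For a large integer $m$, apply the edgewise subdivision which divides every edge into $m$ equal parts \cite{Fr}, and put $\delta=\eta/m$. After rescaling by $1/\delta$, both $S$ and $N$ have bounded type. The region between the cavities and $N$ becomes $S\times[0,m]$, up to an absolute bi-Lipschitz constant, with $S\times\{m\}=\partial N$. Each component of $S$ gets the label of its cavity.

On the bounded cavities put $\iota(x)=x/\delta$. On the cavity containing $\infty$ put $\iota=\Theta/\delta$. Here $\Theta$ is a sense-preserving quasiconformal embedding of $\Sp^3\setminus\Int\frac12Q$ into $\R^3$ which, in $2Q$, is affine on the simplices of some dyadic grid. To obtain $\Theta$, interpolate a M\"obius map with pole $0$ on a fine grid. We do this once for the unit cube and rescale, and we take $\eta$ finer than this grid. Then $\iota|_S$ has bounded type, and $|\iota|\leq C'm$ with $C'$ independent of $m$. Let $a$, $b$, $F$ and $t_1$ be given by Lemmas \ref{odd} and \ref{key}. The branch values of $a$ and $b$ lie in an absolute finite set $V\subset\partial\Delta$.

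\emph{Step 2: a collar with disconnected branch values.} Define $G:S\times\R\to\Sp^3$ as follows. Put $G=e^tb(x)$ for $t\leq0$, and $G=e^ta(x)$ for $t\geq2$. On $S\times[0,1]$, join $b$ to $ea$ by Lemma \ref{flip}, with generic points $u_i\in e\Delta$. The images of the edges lie in an absolute graph $\Gamma_1\subset e\Delta\setminus\{0\}$.

On $S\times[1,2]$ start with $e^ta(x)$. Fix disjoint disks in $\partial\Delta$ around the points of $V$. Over such a disk, each point of degree $3$ has a disk neighborhood $D$ on which $a$ is a model of $z^3$. Modify the map on $D\times[1,2]$ by Lemma \ref{clasp}, always using the same pair of graphs for the same point of $V$.

The branch values of $G$ now lie in two \emph{disjoint} absolute sets $\Gamma^-$ and $\Gamma^+$. The graph $\Gamma^-\subset\Int e^2\Delta$ consists of the segments from $0$ to $V$, the graph $\Gamma_1$, and the inner graphs from Lemma \ref{clasp}. The set $\Gamma^+$ consists of the outer graphs and the rays $\{\rho v:\rho\geq e^2\}$, $v\in V$. The dilatation of $G$ is absolute.

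\emph{Step 3: the sets $Z_j$.} Choose $o_1,\dots,o_k$ on a line parallel to no vector of $V$, so far apart that $o_i+(\Gamma^-\cup\Gamma^+)$ misses $o_j+e^2\Delta$ for $i\neq j$. Fix $\rho_0\in(0,1)$ with $\rho_0\Delta\cap\Gamma_1=\emptyset$, and put $D_j=o_j+\rho_0\Delta$.

Extend $a$ from $\partial N$ to $N$ by generic points $u_i$, as described after Lemma \ref{flip}. The images of the simplices are nondegenerate and the images of the edges miss $0$. Only finitely many configurations occur. So if $p\geq2$ is large, depending only on $k$, both properties hold with absolute margins when the boundary values are changed to $a+e^{-p}o_\ell$ on the components with label $\ell$. Multiply by $e^p$ and apply Lemma \ref{flip}. We obtain a map $g:N\to\Sp^3$ of absolute dilatation with boundary values $o_\ell+e^pa$. The images of the edges lie in a graph $\Gamma_0$ which depends only on $k$. For large $p$ it misses all the cubes $o_j+e^2\Delta$.

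Let $Z_j=D_j\cup(o_j+\Gamma^-)$, and add to $Z_1$ the graph $\Gamma_0$ and all the graphs $o_i+(\Gamma^+\cap e^p\Delta)$. The sets $Z_j$ are pairwise disjoint and depend only on $k$.

\emph{Step 4: the map.} On a cavity with label $\ell$, and on the adjacent components of $S\times[0,m]$, define
\begin{equation}\label{def-g}
g=o_\ell+\begin{cases}
e^{p-m}\iota(x)&\text{on the cavity},\\
e^{p-m}F(x,t)&\text{for }0\leq t\leq t_1,\\
G(x,t-m+p)&\text{for }t_1\leq t\leq m.
\end{cases}
\end{equation}
Since $\mu=O(m)$, for large $m$ we have $t_1<m-p$, and in the first two cases $g$ takes values in $\Int D_\ell$. The pieces agree on their common boundaries, so $g$ is quasiregular with absolute dilatation. It is not injective, because $a$ is not. On a bounded cavity it is a homothety of ratio $e^{p-m}m/\eta$. This proves (1) for large $m$, and (2) holds by construction.

For (3), attach $S\times(-\infty,m]$ to $N$. On the resulting connected manifold define $\hat g$ by $g$ on $N$ and by the last formula of \eqref{def-g} for all $t\leq m$. The parts on which $g$ and $\hat g$ differ are mapped into $\bigcup_j D_j$, so the two maps have the same preimage of $\Sp^3\setminus Z$. Let $Z'$ be the union of the graphs which define $Z$, without the cubes. Over $\Sp^3\setminus Z'$ the map $\hat g$ is a proper local homeomorphism, hence a covering. This covering is connected, because the one-dimensional closed set $\hat g^{-1}(Z')$ cannot separate a $3$-manifold. Near $D_j$ the graph $Z'$ is a cone with vertex $o_j$. Pushing paths radially out of $D_j$ shows that $\Sp^3\setminus Z$ is connected and that $\pi_1(\Sp^3\setminus Z)\to\pi_1(\Sp^3\setminus Z')$ is onto. Hence the covering remains connected over $\Sp^3\setminus Z$.
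\end{proof}

\section{Topological conjugacy to a uniformly quasiregular map}\label{sec-conj}

An orbit of the model map may return to the wall infinitely often, and it can gain distortion each time. To remove this distortion we choose a wall on which a map close to the identity has small derivative. The next lemma resembles the construction of width functions in \cite{ACP}.

\begin{lema}\label{wall}
Let $Y_0\subset\R^3$ be a continuum, $U$ a bounded open neighborhood of $Y_0$, and $\varepsilon>0$. There are a nowhere dense continuum $Y\subset U$ and a smooth map $\pi:\R^3\to\R^3$, equal to the identity outside a compact subset of $U$, such that

$(1)$ every path of diameter greater than $\varepsilon$ which meets $Y_0$ also meets $Y$;

$(2)$ $|\pi(y)-y|\leq\varepsilon$ and $\|D\pi(y)\|\leq1+\varepsilon$ for all $y$;

$(3)$ $\|D\pi\|<1/4$ on $Y$.
\end{lema}

\begin{proof}
Fix three orthonormal bases such that any three vectors $\nu_1,\nu_2,\nu_3$, one from each basis, are linearly independent. There is $\alpha\in(0,1)$ such that $\frac13\sum_i\nu_i\otimes\nu_i\geq\alpha I$ for all these triples. Choose $n$ with $(1-\alpha/2)^n<1/4$, and $0<\varepsilon'\leq\alpha/2$ with $(1+\varepsilon')^n\leq1+\varepsilon/2$.

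Given a continuum, one of the bases, and a small $h>0$, take the cubical grid of mesh $h$ in that basis. Replace the continuum by the union of the boundaries of the closed cubes which meet it. This is a nowhere dense continuum within $2h$ of the old one. Every path of diameter greater than $2h$ which meets the old continuum meets the new one. Let $w:\R\to\R$ be smooth and $h$-periodic, with $|w|\leq h$, $-\varepsilon'\leq w'\leq1$, and $w'=1$ near $h\mathbb Z$. Put $u(y)=\sum_\nu w(y\cdot\nu)\nu$, summed over the basis. Then $Du$ is symmetric and $-\varepsilon'I\leq Du\leq I$. At each point of a neighborhood of the new continuum, $Du\geq\nu\otimes\nu-\varepsilon'I$ for some basis vector $\nu$.

Do this with the three bases in turn, keeping each continuum inside the earlier neighborhoods, and put $p=\id-\frac13(u_1+u_2+u_3)$. Then $0\leq Dp\leq(1+\varepsilon')I$ everywhere, and $Dp\leq(1-\alpha/2)I$ near the third continuum.

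Repeat the whole procedure $n$ times. We get maps $p_1,\dots,p_n$ and a final continuum $Y$. Choose each mesh so small that, for every $i$, the set $p_{i+1}\circ\cdots\circ p_n(Y)$ lies in the neighborhood where $\|Dp_i\|\leq1-\alpha/2$. Then $\pi_0=p_1\circ\cdots\circ p_n$ satisfies (3), and $\|D\pi_0\|\leq1+\varepsilon/2$. Let $\zeta$ be a cutoff function, fixed in advance, which is supported in $U$ and equals $1$ near $Y_0$. If the sum of the meshes is small enough, $\pi=\id+\zeta(\pi_0-\id)$ has all the required properties.
\end{proof}

We also need to make the model map smooth, with uniform bounds. We use two classical theorems.

\smallskip
(A) (Moise \cite{Moi}, Munkres \cite{Mu}.) Suppose that a homeomorphism between open subsets of $\R^3$ is a diffeomorphism near a relatively closed set $A$. Then it can be approximated in the fine $C^0$ topology by diffeomorphisms which agree with it on $A$.

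(B) (Edwards and Kirby \cite[Theorem 5.1]{EK}, relative form.) Let $C_1\subset\Int C_2$ be compact subsets of an open set $U\subset\R^3$, and fix a closed set $A$ and a neighborhood of it. Consider the embeddings $\beta:U\to\R^3$ which are sufficiently close to the inclusion and are the identity on that neighborhood. To each of them one can assign, continuously, an embedding which is the identity on $C_1\cup (A\cap U)$ and equals $\beta$ outside $C_2$.
\smallskip

The passage from (A) to uniform bounds follows the method of Tukia and V\"ais\"al\"a \cite{TV}.

\begin{lema}\label{smooth}
For each $K_0$ there is $L\geq K_0$ with the following property. Let $g:\Sp^3\to\Sp^3$ be nonconstant and $K_0$-quasiregular. Let $\Omega\subset\R^3$ be a bounded open set which contains no branch values and has bounded preimage. Then $g$ can be changed on $g^{-1}(\Omega)$, without changing this set, to an $L^2$-quasiregular map whose inverse branches $\psi$ over $\Omega$ are diffeomorphisms satisfying
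\begin{equation}\label{branch}
H(D\psi(y))\leq L,\qquad \|D^2\psi(y)\|\leq L\,\|D\psi(y)\|/\dist(y,\partial\Omega).
\end{equation}
\end{lema}

\begin{proof}
Take a Whitney decomposition of $\Omega$ into dyadic cubes $P$ with side comparable to $\theta\dist(P,\partial\Omega)$. Divide the cubes into $n$ classes so that the cubes $4P$ in each class are disjoint. The number $n$ is independent of the small constant $\theta$. Up to similarity, only finitely many patterns of cubes and classes occur around a cube. Fix $\theta$ so small that all chains of $n+1$ overlapping cubes $4P'$ which start at $4P$ lie in a ball whose double is contained in $\Omega$. Normalize each inverse branch on the double by similarities, so that $P$ is the unit cube, its center goes to $0$, and its image has diameter $1$. By the compactness theorems for quasiconformal maps \cite{Va}, the normalized branches lie in a compact family of embeddings depending only on $K_0$.

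We work in $n$ rounds. In round $i$, each branch over each $4P$ of class $i$ is precomposed with a homeomorphism supported in $3P$. This gives a new covering of $\Omega$ by the same set. Fix $2=\lambda_0>\dots>\lambda_n>1$, and let $A_i$ be the union of the cubes $\Int\lambda_iP$ of class at most $i$. We arrange that after round $i$ the normalized branches on $4P$ lie in a compact family $\mathcal F$ of embeddings which are diffeomorphisms on $A_i\cap\Int4P$. The topology is uniform convergence together with locally smooth convergence on that set. The family depends only on $K_0$ and the pattern.

Suppose this holds after round $i-1$, and let $P$ have class $i$. Take $\lambda_i<\lambda'<\lambda''<\lambda_{i-1}$. Let $A'$ and $A''$ be the unions of the closed cubes $\lambda'P'$ and $\lambda''P'$ of class less than $i$. For $h\in\mathcal F$, statement (A) gives a homeomorphism $\omega$, supported in $\frac52P$ and equal to the identity on $A''$, such that $h\omega$ is a diffeomorphism on $\Int\frac52P$.

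Let $\tilde h\in\mathcal F$ be close to $h$. Cutting off $h^{-1}\tilde h-\id$, we write $h^{-1}\tilde h=\alpha\beta$ on $\Int\frac72P$. Here $\alpha$ is a diffeomorphism supported in $A''$ and smoothly close to the identity, and $\beta$ is the identity on a fixed neighborhood of $A'$. By (B) there is an embedding $\beta_1$ which is the identity on $\frac52P\cup A'$ and equals $\beta$ outside $3P$. Replace $\tilde h$ by $h\omega\alpha\beta_1$. This embedding equals $\tilde h$ on $A'$ and outside $3P$. It equals the diffeomorphism $h\omega\alpha$ on $2P$, and it depends continuously on $\tilde h$. Finitely many compact neighborhoods of this kind cover $\mathcal F$. So the modifying homeomorphisms lie in a compact family, and the assertion holds after round $i$.

After the last round, $A_n=\Omega$, and compactness gives \eqref{branch}. The new map $g_1$ satisfies $|g_1-g|\leq\dist(g,\partial\Omega)$ on $g^{-1}(\Omega)$, provided $\theta$ is small. The integral of $\|Dg_1\|^3$ over this set is at most $L^2\deg(g)\operatorname{vol}(\Omega)$. Hence $g_1-g$, extended by zero, is continuous and belongs to $W^{1,3}$, and its derivative vanishes almost everywhere off $g^{-1}(\Omega)$. Thus $g_1$ is $L^2$-quasiregular.
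\end{proof}

\begin{thm}\label{conj}
Let $L\geq1$ and $\varepsilon_0>0$. Let $Y_0\subset U\Subset\Omega\Subset\R^3$, where $Y_0$ is a continuum and $U,\Omega$ are open. There are a continuum $Y$ and an open set $O$, with $Y\subset O\Subset U$, such that every path of diameter greater than $\varepsilon_0$ which meets $Y_0$ meets $Y$, and the following holds.

Let $g:\Sp^3\to\Sp^3$ be an $L^2$-quasiregular map which is a smooth covering over $\Omega$ and satisfies \eqref{branch}. Suppose that $g^{-1}(\Omega)\subset O$, and that every iterate of $g$ is $L^2$-quasiregular near $\Sp^3\setminus\Omega$. Then there is a homeomorphism $\Phi$ of $\Sp^3$, equal to the identity outside $U$, such that all iterates of $f=\Phi g\Phi^{-1}$ are $(32L)^6$-quasiregular. Moreover, $\bigcap_{j\geq0}g^{-j}(\Omega)$ is nowhere dense.
\end{thm}

\begin{proof}
\emph{Step 1: removing distortion on the wall.} Fix a compact set $X\subset\Omega$ with $\overline U\subset\Int X$, and put
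\[
d=\dist(X,\partial\Omega),\qquad C_0=2+2L/d,\qquad\gamma=1/(8L).
\]
Choose $r>0$ such that $B(y,2r)\subset X$ for $y\in U$ and $e^{C_0r}-1\leq\gamma/10$. Call a sense-preserving local diffeomorphism $\varphi$ from a ball in $\Omega$ to $\R^3$ \emph{good} if $H(D\varphi)\leq2L$ everywhere and $\|D^2\varphi\|\leq C_0\|D\varphi\|$ at the points of $X$.

Let $y\in U$, and let $\varphi$ be good on $B(y,2r)$. By Gronwall's inequality,
\[
\|D\varphi(z)-D\varphi(y)\|\leq\gamma\|D\varphi(y)\|/10\quad\text{for }z\in B(y,r).
\]
Let $A(y)$ be the convolution of $D\varphi$ with a fixed mollifier supported in $B(0,r)$. Let $s=s(y)$ be the Hilbert--Schmidt norm of $A(y)$, and let $R(y)$ be $s$ times the rotation in the polar decomposition of $A(y)$. We have $0.9\|D\varphi(y)\|\leq s\leq1.8\|D\varphi(y)\|$. The least singular value of $A(y)$ is at least $3.9\gamma\|D\varphi(y)\|$, so all its singular values lie in $[2\gamma s,s]$. Hence $\|A(y)-R(y)\|\leq(1-2\gamma)s$, and
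\begin{equation}\label{accretive}
\|D\varphi(z)-R(y)\|\leq(1-\gamma)s\quad\text{for }z\in B(y,r).
\end{equation}
Also $\|DR\|+\|D^2R\|\leq C_1s$, where $C_1$ depends only on $L$ and $r$.

Choose $0<\varepsilon<\min\{\varepsilon_0,\gamma r/3\}$ with $(1+C_1)\varepsilon\leq\gamma/2$, and take $Y$ and $\pi$ from Lemma \ref{wall}. Define
\begin{equation}\label{star}
\varphi^*(y)=\varphi(\pi(y))+R(y)\,(y-\pi(y))
\end{equation}
for $y\in U$, and $\varphi^*=\varphi$ elsewhere. Differentiating, we get
\[
D\varphi^*(y)v-R(y)v=\big(D\varphi(\pi(y))-R(y)\big)D\pi(y)v+\big(DR(y)v\big)(y-\pi(y)).
\]
By \eqref{accretive}, it follows that
\[
\|D\varphi^*-R\|\leq\big((1-\gamma)\|D\pi\|+C_1\varepsilon\big)s.
\]
The right side is at most $(1-\gamma/2)s$. So $\varphi^*$ is a sense-preserving local diffeomorphism and
\begin{equation}\label{everywhere}
H(D\varphi^*)\leq4/\gamma=32L.
\end{equation}
Where $\|D\pi\|<1/4$, the right side is at most $s/3$. At these points
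\begin{equation}\label{onwall}
H(D\varphi^*)\leq2,\qquad\|D\varphi^*\|\leq3\|D\varphi\|,\qquad\|D^2\varphi^*\|\leq C_2\|D\varphi^*\|,
\end{equation}
where $C_2\geq6$ depends only on $C_0$, $C_1$ and $\pi$.

\emph{Step 2: the choice of $O$.} If $\psi$ satisfies \eqref{branch} on $B(y,d)$ with $y\in X$, then its image contains a ball of radius $c_0\|D\psi(y)\|$, where $c_0>0$ depends only on $L$ and $d$. Since $Y$ is compact and nowhere dense, it has a neighborhood $O\Subset U$ on which $\|D\pi\|<1/4$ and which contains no ball of radius $c_0/C_2$. For $g$ as in the statement, every inverse branch then satisfies
\begin{equation}\label{contract}
\|D\psi\|\leq1/C_2\leq1/6\quad\text{on }X.
\end{equation}

\emph{Step 3: the conjugacy.} The sets $\Omega_j=g^{-j}(\Omega)$ decrease. Let $\psi_j$ denote any inverse branch of $g^j$ on a ball in $\Omega$. We construct diffeomorphisms $\Phi_j$ of $\Sp^3$ such that
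\begin{equation}\label{induct}
\text{every }\Phi_j\psi_j\text{ is good, and }\|D(\Phi_j\psi_j)\|\leq2^{-j}\text{ on }X.
\end{equation}
Start with $\Phi_0=\id$. Given $\Phi_j$, put $\Phi_{j+1}=\Phi_j$ outside $\Omega_j$, and define $\Phi_{j+1}$ on $\Omega_j$ by
\[
\Phi_{j+1}\psi_j=(\Phi_j\psi_j)^*.
\]
This is consistent, since a germ of $\psi_j$ at $y\in U$ extends uniquely to $B(y,2r)$. The map is changed only on a compact subset of $g^{-j}(U)$. Thus $\Phi_{j+1}$ is a local diffeomorphism of $\Sp^3$, and hence a diffeomorphism.

Locally $\psi_{j+1}=\psi_j\psi$, where $\psi$ is an inverse branch of $g$ and so takes values in $O$. With $\varphi=\Phi_j\psi_j$ we have $\Phi_{j+1}\psi_{j+1}=\varphi^*\psi$. By \eqref{branch} and \eqref{onwall}, $H(D(\varphi^*\psi))\leq2L$. Using also \eqref{contract}, on $X$ we obtain $\|D(\varphi^*\psi)\|\leq3\cdot2^{-j}/6$ and
\[
\|D^2(\varphi^*\psi)\|\leq\|D\varphi^*\|\,\|D\psi\|\,\big(C_2\|D\psi\|+L/d\big)\leq C_0\|D(\varphi^*\psi)\|.
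\]
This proves \eqref{induct} for $j+1$.

By \eqref{accretive} and \eqref{star}, $|\varphi^*(y)-\varphi(y)|\leq3s\varepsilon\leq6\varepsilon2^{-j}$. So $\Phi_j$ converges uniformly. By \eqref{accretive}, $\varphi(B(y,r))$ contains the ball $B(\varphi(y),\gamma sr)$, and this ball contains $\varphi^*(y)$. Hence $\Phi_j^{-1}\Phi_{j+1}$ maps $\psi_j(y)$ into $\psi_j(B(y,r))$. By \eqref{contract}, it moves points by at most $6^{-j}r$. So $\Phi_j^{-1}$ also converges uniformly, and $\Phi=\lim\Phi_j$ is a homeomorphism. It is the identity outside $U$.

\emph{Step 4: the dilatation of the iterates.} Fix $l\geq1$. Then $f^l$ is the uniform limit of $f_j=\Phi_jg^l\Phi_{j+l}^{-1}$. We estimate $f_j$ near a point $\Phi_{j+l}(x)$. Note that near a point of $\Omega_i\setminus\Omega_{i+1}$ all the maps $\Phi_{i'}$ with $i'>i$ coincide, and that all $\Phi_{i'}$ are the identity near $\Sp^3\setminus\Omega$.

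If $x\in\Omega_{j+l}$, then locally $f_j=\varphi_1\varphi_2^{-1}$ with $\varphi_1,\varphi_2$ good. If $x\in\Omega_i\setminus\Omega_{i+1}$ with $l\leq i<j+l$, then locally $f_j=\varphi_1^*(\varphi_2^*)^{-1}$. In both cases $f_j$ is $(32L)^4$-quasiregular there, by \eqref{everywhere}. If $x\in\Omega_i\setminus\Omega_{i+1}$ with $i<l$, then $g^{i+1}(x)$ lies in the forward invariant set $\Sp^3\setminus\Omega$. So locally
\[
f_j=g^{l-i-1}\circ g\circ(\varphi^*)^{-1},
\]
which is $L^4(32L)^2$-quasiregular. Finally, if $x\notin\Omega$, then locally $f_j=g^l$. Therefore each $f_j$ is $(32L)^6$-quasiregular, and so is $f^l$.

For the last assertion, let $x\in\bigcap_j\Omega_j$ and $y=g^j(x)\in O$. We may assume that $O$ contains no ball of radius $r$. Then some $z\in B(y,r)$ has $g(z)\notin\Omega$. The corresponding point $\psi_j(z)$ lies outside $\Omega_{j+1}$ and within $6^{-j}r$ of $x$. The intersection is closed, since $\overline{\Omega}_{j+1}\subset\Omega_j$, so it is nowhere dense.
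\end{proof}

\section{Maps whose Fatou components are Lakes of Wada}\label{sec-wada}

We will use the following fact about an open continuous self-map of $\Sp^3$: every component of the preimage of a continuum is mapped onto that continuum \cite{Wh}.

\begin{proof}[Proof of Theorem \ref{general}]
\emph{Step 1: the traps.} After a M\"obius change of coordinates, $\infty\notin\bigcup_j E_j$. Enlarge the $E_j$ to disjoint compact polyhedra in $\R^3$. We can keep the complement of their union connected, by removing thin tunnels which join its components and avoid the original sets.

Take the sets $Z_j$ of Theorem \ref{model}. That theorem remains true when $Z$ is moved by a contracting homothety, because $g$ can be postcomposed with it. So we may assume that $Z$ lies in a small open ball which misses all $E_j$. Choose a cube $Q$ centered at $0$ such that this ball and all $E_j$ lie in $\Int\frac12Q$.

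For each $j$, choose in the ball a connected graph $\Lambda_j$ which misses $Z$ and whose loops generate $\pi_1(\Sp^3\setminus Z)$. Join $\Lambda_j$ by polygonal arcs to every component of $E_j\cup Z_j$. Since the dimension is three, general position allows us to keep the $k$ resulting connected polyhedra pairwise disjoint. Let $T_1,\dots,T_k\subset\Int\frac12Q$ be thin closed regular neighborhoods of them. Put
\[
T_0=\Sp^3\setminus\Int3Q,\qquad T=T_0\cup T_1\cup\dots\cup T_k,\qquad\Omega=\Sp^3\setminus T.
\]
The set $\Omega$ is bounded, and it is connected because graphs and disjoint cubes do not separate. Choose a continuum $Y_0\subset\Omega\cap Q$ which contains $\partial Q$ and the boundaries of disjoint neighborhoods of $T_1,\dots,T_k$. Let $U\Subset\Omega\cap\Int2Q$ be a neighborhood of $Y_0$. Let $\varepsilon_0$ be smaller than all distances between the sets $T_0,\dots,T_k$.

\emph{Step 2: the map.} Let $L$ be the constant of Lemma \ref{smooth} for the absolute constant $K_0$. Theorem \ref{conj} provides $Y$ and $O$. By the path property of $Y$, the sets $T_0,\dots,T_k$ lie in different components of $\Sp^3\setminus Y$, and the component containing $\infty$ misses $\frac12Q$. For $j\geq1$ give the component containing $T_j$ the label $\tau(j)$. Give all other components the label $1$.

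Let $g$ be the map of Theorem \ref{model}. It has no branch values in $\Omega$, and $g^{-1}(\Omega)\subset O$. It maps $T_0$ into $D_1$. For $j\geq1$ it is a contracting homothety near $T_j$, and
\begin{equation}\label{trap}
g(T_j)\subset D_{\tau(j)}\subset\Int T_{\tau(j)}.
\end{equation}
In particular, all iterates of $g$ are $K_0$-quasiregular near $T$.

By Theorem \ref{model}(2) and (3), $g$ is a connected covering over $\Sp^3\setminus Z$. The loops of $\Lambda_j$ generate the fundamental group of this set, so $g^{-1}(\Lambda_j)$ is connected. Every component of $g^{-1}(T_j)$ is mapped onto $T_j$ and therefore meets $g^{-1}(\Lambda_j)$. Hence
\begin{equation}\label{connected}
g^{-1}(T_j)\text{ is connected for }1\leq j\leq k.
\end{equation}
Now modify $g$ by Lemma \ref{smooth}. This changes neither the sets $g^{-1}(T_j)$ nor the map near $T$. By Theorem \ref{conj}, $f=\Phi g\Phi^{-1}$ is uniformly $K$-quasiregular with the absolute constant $K=(32L)^6$. Since $\Phi$ is the identity near $T$, statements \eqref{trap} and \eqref{connected} also hold for $f$, and $f$ has no branch values in $\Omega$.

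\emph{Step 3: the Fatou components.} Put
\[
U_j=\bigcup_{l\geq0}f^{-l}\big(T_{\tau^l(j)}\big),\qquad 1\leq j\leq k.
\]
By \eqref{trap}, each term lies in the interior of the next. So the $U_j$ are open and pairwise disjoint, $E_j\subset U_j$, and $f^{-1}(U_{\tau(j)})=U_j$. The map $f^q$ is a contracting homothety of $T_j$ into its interior. Hence $f^{ql}$ converges locally uniformly on $U_j$ to an attracting fixed point $x_j\in\Int T_j$ of $f^q$, and $U_j$ is its basin.

We claim that $f^{-l}(T_i)$ is connected for all $l\geq0$ and $1\leq i\leq k$. Suppose that this holds for some $l$. Each component of $f^{-(l+1)}(T_i)$ is mapped onto $f^{-l}(T_i)$, which contains $T_{i'}$ for $i'=\tau^{-l}(i)$. So each component meets $f^{-1}(T_{i'})$. By \eqref{connected}, this is a connected subset of $f^{-(l+1)}(T_i)$. The claim follows by induction. Therefore every $U_j$ is connected.

The complement $J$ of $\bigcup_jU_j$ is the set of points whose orbits stay in $\Omega$. It is nowhere dense by Theorem \ref{conj}. So every $x\in J$ is a limit of points attracted to $\{x_1,\dots,x_k\}$, while the orbit of $x$ stays at a definite distance from this set. Thus $\{f^{ql}\}$ is not equicontinuous at $x$. It follows that $J=J(f)$ and that $U_1,\dots,U_k$ are exactly the Fatou components. If a neighborhood of $x\in J$ missed $U_j$, then the maps $f^{ql}$ would omit the open set $U_j$ there and would form a normal family. Hence $\partial U_j=J(f)$.

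Finally, the branch values of $f$ lie in $T$, which is a compact forward invariant subset of the Fatou set. So $f$ is hyperbolic. This proves Theorem \ref{general}, and the case $\tau=\id$ gives Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{shapes}]
Let $E_j$ be the set of points of the $j$th domain whose spherical distance to $X$ is at least $\varepsilon$. The complement of $\bigcup_jE_j$ is the $\varepsilon$-neighborhood of $X$, which is connected. Theorem \ref{general}, with $\tau=\id$, gives a map whose Julia set lies in this neighborhood. Fix $\varepsilon'>0$. If $\varepsilon$ is small, then by compactness every ball of radius $\varepsilon'$ centered on $X$ meets both $E_1$ and $E_2$. Such a ball meets the Julia set.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{sec-key}

We first make the transition by Lemma \ref{flip}, which creates poles. We then remove each pole at the cost of adding two sheets to the boundary map.

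\begin{proof}
\emph{Step 1: a transition with poles.} Let $a$ be given by Lemma \ref{odd}. In the interior of each triangle $\sigma$ of $S$ choose a small triangle $\sigma'$ on which $a$ is affine. Let $c$ be the composition of $\iota$ with a PL self-map of $S$ which fixes the edges, preserves each $\sigma$, and collapses each $\sigma'$ to a point. We make these choices of bounded type. Thus $c$ is constant on each $\sigma'$, and $\|Dc\|$ and $|c-\iota|$ have absolute bounds. By \eqref{cone}, there is an absolute $t_0>0$ such that
\[
F(x,t)=c(x)+e^ta(x),\qquad t\geq t_0,
\]
has absolute dilatation, and $F(\cdot,t_0)$ is affine and injective on the triangles of a subdivision of $S$.

On $S\times[0,t_0]$, join $\iota$ to $F(\cdot,t_0)$ by Lemma \ref{flip}. We use the prisms $\sigma\times[0,t_0]$ as cells, and send a free vertex $(x,t)$ of color $i$ to $\iota(x)+u_i$. Let $\varphi$ be the resulting simplexwise affine map, and let $F$ be the quasiregular map given by the lemma. Up to translations, only finitely many maps on prisms occur. The map $F$ has one pole in each reversed simplex and no other poles.

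\emph{Step 2: removing the poles.} We treat each triangle $\sigma$ separately. Choose an absolute $t_2>t_0$ such that the interior of the cube $B=c(\sigma')+e^{t_2}\Delta$ contains $\varphi(\sigma\times[0,t_0])$. Consider
\[
M=(\sigma\times[0,t_0])\cup(\sigma'\times[t_0,t_2]).
\]
We identify the second piece with its image under $F$, which is a truncated pyramid. Then $M$ is a PL ball. Call $\sigma'\times\{t_2\}$ its \emph{lid}. In each reversed simplex of $M$, the points mapped outside $\Int B$ form a PL ball $P$ in the interior of that simplex. Let $M_0$ be $M$ with the interiors of these balls removed. Then $F:M_0\to B$ is a positive PL map, and $F^{-1}(\partial B)\cap M_0$ consists of the lid and the spheres $\partial P$.

Join each $\partial P$ to the interior of the lid by a polygonal arc through the interior of $M_0$. By general position we may assume that these arcs are disjoint, that they avoid the $1$-skeleton, and that $F$ is injective on each of them. Then $F$ embeds a neighborhood of each arc. Thicken each arc to a narrow band $\Sigma$, that is, a PL rectangle which meets $\partial M_0$ exactly in its two short sides.

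Cut $M_0$ along $\Sigma$, cut a new copy of $B$ along $F(\Sigma)$, and glue the two cuts crosswise. Map the copy of $B$ to $B$ by the identity. We obtain a positive PL map of a new manifold into $B$.

We claim that this manifold is PL homeomorphic to $M_0\cup P$. Cutting $M_0$ along $\Sigma$ has the same effect as drilling a tunnel from the lid to the hole $P$. So it gives a manifold $M_1\cong M_0\cup P$. The two sides of $\Sigma$ form an annulus $A\subset\partial M_1$. Together with the slit sphere $\partial P$, this annulus forms a disk. Pushing the interior of this disk into $M_1$ cuts off a ball $B_1$, and the pair $(B_1,A)$ is a solid cylinder with its lateral surface. On the other hand, the cut copy of $B$ is a ball from which a tube around a spanning arc has been removed, and it is glued to $A$ along the lateral surface of this tube. The cylinder $B_1$ refills the tube. So the union of $B_1$ and the cut copy of $B$ is a ball, whether or not the arc is knotted. The gluing therefore only replaces $B_1$ by another ball, attached along the same disk. This proves the claim.

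After all the bands have been treated, we have a PL ball $M'$ and a positive map $M'\to B$. The part of $\partial M$ outside the lid is still part of $\partial M'$, and the map is unchanged there. The rest of $\partial M'$ is a disk, which is mapped positively into $\partial B$. Identify $M'$ with $M$ by a PL homeomorphism which is the identity on the unchanged part of the boundary. This redefines $F$ on $M$. The new map has no poles, and on the lid it has the form
\[
F(x,t_2)=c(\sigma')+e^{t_2}b(x),
\]
where $b:\sigma'\to\partial\Delta$ is positive and $b=a$ on $\partial\sigma'$. Put $b=a$ outside the triangles $\sigma'$. Only finitely many prisms had to be considered. So $b$ has bounded type, and on $S\times[0,t_2]$ both the dilatation of $F$ and $|F(x,t)-\iota(x)|$ have absolute bounds.

\emph{Step 3: removing the term $c$.} For $t\geq t_2$ redefine $F(x,t)=c(x)+e^tb(x)$. Outside the triangles $\sigma'$ this is the old map, and on each $\sigma'$ the term $c$ is constant. So the dilatation is absolute by \eqref{cone}. Let $e^{t_1}=C_3\mu$ for a large absolute constant $C_3$, so that $t_1-1\geq t_2$. Replace $c(x)$ by $(t_1-t)c(x)$ for $t_1-1\leq t\leq t_1$, and by $0$ for $t\geq t_1$. The derivative of this term is at most an absolute multiple of $\mu$. Hence \eqref{cone}, applied to $b$, shows that the dilatation remains absolute when $C_3$ is large. Now $F(x,0)=\iota(x)$, $F(x,t)=e^tb(x)$ for $t\geq t_1$, and $|F|\leq C\mu$ for $t\leq t_1$, as required.
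\end{proof}

\end{document}
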